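# Modulational instability and chaos of trapped spinor condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that modulational instability of a ferromagnetic spin-1 condensate leads to chaotic motion in the full trapped Gross–Pitaevskii equations. The result holds for general axisymmetric traps in two and three dimensions, for $c_0/|c_2|>8/7$, just above the threshold of the dipole spin mode. The magnetization appears in bursts, each forming a pair of spin domains or a polar-core vortex. There are eight patterns, and each can be followed by any of three. Every such sequence of length up to $e^{\gamma/\lambda}$, where $\lambda$ is the linear growth rate and $\gamma>0$ is a constant, is produced by arbitrarily small perturbations of the stationary state.

---

A spin-1 Bose–Einstein condensate with ferromagnetic interactions [1], if prepared without magnetization, can magnetize spontaneously. Robins, Zhang, Ostrovskaya and Kivshar [2] identified this process as a *modulational instability* (MI). They derived it for the uniform gas. For the trapped gas they gave a length-scale estimate, together with simulations in which the spin domains fragment and the motion appears chaotic. The linear theory has since been extended to magnetic fields and to moving or nonstationary backgrounds [3], and spontaneous domains and vortices have been observed [4].

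The nonlinear stage is less well understood. Exact solutions exist for an integrable one-dimensional model [5], but for realistic couplings the evidence is numerical [6,7]. The closest study is that of Saito, Kawaguchi and Ueda [6]. In their simulations, unstable modes of angular momentum $\pm1$ produce domains and polar-core vortices, and the circulation keeps oscillating when there is no dissipation.

For related wave equations, chaos has been proved with damping and driving [8]. Without dissipation, periodic orbits of a reduced model have been shadowed near a symmetry-breaking bifurcation, and chaos has been studied in reduced models [9]. Giuliani *et al.* [10] realized prescribed finite sequences of energy transfers for wave, beam and Hartree equations, at an amplitude chosen small enough for the given length. We know of no published proof that MI of a trapped spinor condensate is chaotic.

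Here we give such a proof, for exponentially many bursts and with no truncation of the field equations. An inequality that is independent of the trap first places the two unstable amplitudes strictly between two integrable cases. We then show that the infinitely many stable modes absorb almost no energy for exponentially long times, whatever their resonances. Finally, a shooting argument selects the sequence of patterns, uniformly as the initial perturbation tends to zero.

*Model.* We use the Cartesian spinor $\psi=(\psi_1,\psi_2,\psi_3)$, which is $(\phi_-,i\phi_+,\phi_0)$ in the notation of Ref. [2], normalized by $\int|\psi|^2=1$. For $N$ atoms put $g=Nc_0>0$, $c=-Nc_2>0$ and $\rho=g/c$. Then

$$
i\partial_t\psi=\left(-\tfrac12\nabla^2+V\right)\psi+(g-c)|\psi|^2\psi+c\,(\psi\cdot\psi)\,\psi^* . \tag{1}
$$

The spin density is $\mathbf F=2\,\mathrm{Re}\,\psi\times\mathrm{Im}\,\psi$, and the interaction energy is $\frac12\int(g|\psi|^4-c|\mathbf F|^2)$.

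The dimension is $d=2$ or $3$, and $(r,\vartheta)$ are polar coordinates in the $(x_1,x_2)$ plane. The trap $V\ge0$ is smooth and independent of $\vartheta$, tends to infinity, and satisfies $\nabla^2V\le C(1+V)$. Axisymmetric harmonic traps of any aspect ratio are included.

Let $\mathcal H$ be the domain of $-\frac12\nabla^2+V$ and $\mathcal E$ its form domain, the energy space. Integration by parts shows that $\|u\|_{\mathcal H}$ is equivalent to $\|u\|_{H^2}+\|Vu\|_{L^2}$. The Gagliardo–Nirenberg and Agmon inequalities give

$$
\|uv\|_{\mathcal H}\le C\left(\|u\|_\infty\|v\|_{\mathcal H}+\|u\|_{\mathcal H}\|v\|_\infty\right),\qquad
\|u\|_\infty^2\le C\|u\|_{\mathcal E}\|u\|_{\mathcal H}. \tag{2}
$$

Hence solutions of Eq. (1) exist, and depend continuously on their data, as long as they stay bounded in $\mathcal H$.

We construct our solutions in the invariant class

$$
\psi(\mathsf R_kx)=\mathsf R_k\psi(x),\qquad k=1,2, \tag{3}
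$$

where $\mathsf R_k$ reverses the $k$th coordinate or component. Modes outside this class, stable or not, are then never excited.

*Stationary states.* The unmagnetized state, case 1 of Ref. [2], is up to a spin rotation $\psi=e^{-i\mu t}\varphi\,\mathbf e_3$. Here $\varphi>0$ is the unique normalized minimizer of the scalar Gross–Pitaevskii energy [11]. With $n=\varphi^2$, the operator

$$
L=-\tfrac12\nabla^2+V+gn-\mu
$$

has compact resolvent and obeys $\langle\varphi u,L\varphi u\rangle=\frac12\int n|\nabla u|^2$. Its kernel is spanned by $\varphi$. Since $L+2gn>0$, the implicit function theorem shows that $\varphi\in\mathcal H$ depends continuously on $g$.

We remove the global phase in the standard way, writing $\psi=e^{i\alpha}(\sqrt{1-\|v\|^2}\,\varphi\,\mathbf e_3+v)$ with $v_3\perp\varphi$. The field $v=\xi+i\zeta$ is canonical, with Hamiltonian

$$
H=\langle v,Lv\rangle+\frac g2\int(|\psi|^2-n)^2-\frac c2\int|\mathbf F|^2 . \tag{4}
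$$

This function is analytic near zero in $\mathcal E$. By (2), the nonlinear part $\mathcal N$ of its vector field is analytic near zero in $\mathcal H$, and

$$
\|\mathcal N(v)\|_{\mathcal H}\le C\|v\|_{\mathcal E}^{1/2}\|v\|_{\mathcal H}^{3/2}. \tag{5}
$$

*Modulational stability analysis.* The quadratic part of $H$ is

$$
H_2=\langle\xi,L\xi\rangle+\langle\zeta,L\zeta\rangle+2g\int n\xi_3^2-2c\int n(\zeta_1^2+\zeta_2^2).
$$

In the class (3) it is positive definite exactly when $c$ is below

$$
c_*(g)=\min_{\chi\ \text{odd in}\ x_1}\frac{\langle\chi,L\chi\rangle}{2\int n\chi^2}. \tag{6}
$$

The minimizer is a Dirichlet ground state in a half-space, so it is unique up to a factor. Separation of variables shows that it is a dipole mode $\varphi f\cos\vartheta$, where $f\ge0$ is axisymmetric and

$$
-\nabla\cdot(n\nabla f)+nf/r^2=4c_*n^2f . \tag{7}
$$

In a harmonic trap this threshold is crossed for every $\rho$. Clearly $c_*/g\to\infty$ as $g\to0$. For large $g$, a trial function of size $\ell=g^{1/(d+2)}$ gives $\int|x|^2n\le C\ell^2$ and $\int n^2\le C\ell^{-d}$. At least half the mass therefore lies in a region $|x|\le C'\ell$, $|x_1|\ge\ell/C'$, so that $\int x_1^2n^2\ge\ell^{2-d}/C''$. Taking $\chi=x_1\varphi$ in (6) gives $c_*/g=O(\ell^{-4})$. Thus there is a largest atom number $N_*$ with $c=c_*$, and $c>c_*$ for $N>N_*$.

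From now on we fix a threshold point with $\rho>8/7$, and take $(g,c)$ close to it with $c>c_*(g)$. Constants are uniform in this range.

On functions odd in $x_1$, the operator $L^{1/2}(L-2cn)L^{1/2}$ has one simple negative eigenvalue $-\lambda^2$, which tends to zero at threshold. The rest of its spectrum stays above a positive constant. Thus $\lambda$ is the growth rate of the MI, and there are two unstable modes, $\chi_1=\eta\cos\vartheta$ and $\chi_2=\eta\sin\vartheta$, with

$$
(L-2cn)\chi_k=-\lambda^2L^{-1}\chi_k,\qquad 2\langle\chi_k,L^{-1}\chi_k\rangle=1 .
$$

At threshold $\eta=\varphi f$. For $k=1,2$ we write

$$
\zeta_k=a_k\chi_k+\zeta_k^{\rm f},\qquad \xi_k=-b_kL^{-1}\chi_k+\xi_k^{\rm f},
$$

with $\zeta_k^{\rm f}\perp L^{-1}\chi_k$ and $\xi_k^{\rm f}\perp\chi_k$. Let $z$ collect $\xi_k^{\rm f}$, $\zeta_k^{\rm f}$ and $v_3$. The splitting is canonical, and

$$
H_2=\tfrac12|b|^2-\tfrac12\lambda^2|a|^2+H_{\rm f}(z),
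$$

where $H_{\rm f}$ is uniformly positive definite on $\mathcal E$.

In terms of complex Bogoliubov amplitudes, with their $\ell^2$ norm $\|\cdot\|_0$, we have $H_{\rm f}=\langle z,\Omega z\rangle_0$. The frequency operator $\Omega$ has discrete spectrum and $\Omega\ge\omega_0>0$. The norms $\|\Omega^sz\|_0$ and $\|(L+1)^sz\|_{L^2}$ are equivalent for $s=1/2$ and $s=3/2$, as one sees by evaluating $H_{\rm f}$ on $z$ and on its linear time derivative. By interpolation, $\|\Omega z\|_0$ is equivalent to $\|z\|_{\mathcal H}$. We need no other information on the stable modes.

*Amplitude equations.* Assign weight 1 to $a$ and weight 2 to $b$ and $z$. The Hamiltonian is even in $\zeta$ and even in $(v_1,v_2)$. Its only anharmonic terms of weight at most 4 are therefore of the types $a^2\xi_3$ and $a^4$.

Put $w=a_1^2\chi_1^2+a_2^2\chi_2^2$ and $u=\xi_3-\frac12\varphi\int w$. By Eq. (4), these terms and the term quadratic in $\xi_3$ add up to

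$$
\mathcal Q(u,w)=\langle u,Lu\rangle+\frac{g-c}2\int(2\varphi u+w)^2+\frac c2\int(2\varphi u-w)^2 . \tag{8}
$$

Let $U(a)$ be its minimum over $\xi_3\perp\varphi$. The minimizer $\Xi(a)\in\mathcal H$ is quadratic in $a$, and

$$
\mathcal Q=U(a)+\langle\xi_3-\Xi,(L+2gn)(\xi_3-\Xi)\rangle .
$$

Different angular harmonics decouple in $\mathcal Q$. If $Q_0$ and $Q_2$ are its minima for $w=\eta^2$ and $w=\eta^2\cos2\vartheta$, then

$$
U=\frac{Q_0}4(a_1^2+a_2^2)^2+\frac{Q_2}4(a_1^2-a_2^2)^2=\frac\beta4\left(a_1^4+a_2^4+2\kappa a_1^2a_2^2\right),
$$

with $\beta=Q_0+Q_2$ and $\kappa=(Q_0-Q_2)/(Q_0+Q_2)$. The values $\kappa=0$ and $\kappa=1$ would give integrable motion. We now show that, *whatever the trap*,

$$
\beta>0,\qquad 0<\kappa<1 . \tag{9}
$$

By continuity it suffices to work at threshold. Let $W=\int\eta^4$. Dropping the first term of (8) and minimizing pointwise gives

$$
Q_0\ge2c(1-1/\rho)W,\qquad Q_2\ge c(1-1/\rho)W>0 .
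$$

For an upper bound on $Q_2$, put $f_M=\min(f,M)$. Pointwise, $|\nabla(ff_M)|^2\le4\nabla f\cdot\nabla(ff_M^2)$. Testing Eq. (7) with $ff_M^2$ therefore gives

$$
\frac14\int n\left(|\nabla(ff_M)|^2+\frac{4f^2f_M^2}{r^2}\right)\le4cW .
$$

The left side is the quadratic form of $L$ on $\varphi ff_M\cos2\vartheta$, and $L$ has a gap in this angular sector. Letting $M\to\infty$, we find that $u_2=\varphi f^2\cos2\vartheta$ lies in $\mathcal E$ and $\langle u_2,Lu_2\rangle\le4cW$.

The trial function $u=-su_2/2$, with $s=(\rho-2)/(\rho+4)$, now yields

$$
Q_2\le cW\left[s^2+\tfrac14(\rho-1)(1-s)^2+\tfrac14(1+s)^2\right]=cW\,\frac{2\rho-1}{\rho+4}.
$$

Hence

$$
0<\frac{Q_2}{Q_0}\le\frac{\rho(2\rho-1)}{2(\rho-1)(\rho+4)} .
$$

The right side is less than 1 for $\rho>8/7$, which proves (9). For comparison, the simulations of $^{87}$Rb in Ref. [2] have $\rho=110$.

The substitution $\tilde\xi_3=\xi_3-\Xi(a)$, $\tilde b=b+2\langle\zeta_3,\partial_a\Xi\rangle$ is canonical, since it preserves $b\cdot da+2\langle\zeta_3,d\xi_3\rangle$. It gives

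$$
H=H_{\rm f}(\tilde z)+\tfrac12|\tilde b|^2-\tfrac12\lambda^2|a|^2+U(a)+H_{\rm r},
$$

where every Taylor term of $H_{\rm r}$ has degree at least 3 and weight at least 5.

We rescale by $(a,\tilde b,\tilde z)=\beta^{-1/2}(\lambda X,\lambda^2Y,\lambda^{3/2}Z)$. The Hamiltonian becomes $K=\beta H/\lambda^3$, that is,

$$
\begin{aligned}
K&=H_{\rm f}(Z)+\lambda h(X,Y)+R_0,\\
h&=\tfrac12|Y|^2-\tfrac12|X|^2+U_\kappa(X),\qquad U_\kappa=\tfrac14\left(X_1^4+X_2^4+2\kappa X_1^2X_2^2\right).
\end{aligned} \tag{10}
$$

A term $X^kY^lZ^m$ of $R_0$ carries the factor $\lambda^{k+2l+3m/2-3}$. The exponent is at least 1, and at least 2 if $m=0$. So on any fixed complex ball the vector field of $R_0$ is $O(\lambda)$, and $R_0(X,Y,0)=O(\lambda^2)$.

For bounded $X,Y$ and $Z=O(\lambda)$, the spin density is, uniformly in space,

$$
\mathbf F=2\lambda\beta^{-1/2}\varphi\eta\,(-X_2\sin\vartheta,\;X_1\cos\vartheta,\;0)+O(\lambda^2). \tag{11}
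$$

We identify the $X$ plane with $\mathbb C$ and use the slow time $\tau=\lambda t$. The Hamiltonian $h$ has eight straight homoclinic orbits,

$$
X=\Gamma_j(\tau)=A_j\,e^{ij\pi/4}\,\mathrm{sech}\,\tau,\qquad j\in\mathbb Z_8 .
$$

By Eq. (11) they correspond to the spin patterns

$$
\mathbf F_j=2\beta^{-1/2}A_j\,\varphi\eta\left(-\sin\tfrac{j\pi}4\sin\vartheta,\;\cos\tfrac{j\pi}4\cos\vartheta,\;0\right),
$$

which we evaluate at threshold. They are of two kinds.

*Case 1.* For even $j$, $A_j=\sqrt2$. The pattern is a pair of oppositely magnetized domains, separated by a wall at $x_1=0$ or $x_2=0$.

*Case 2.* For odd $j$, $A_j=2/\sqrt{1+\kappa}$. The pattern is a polar-core spin vortex, with winding number $+1$ for $j=1,5$ and $-1$ for $j=3,7$.

Our main result is that the MI can carry out any walk through neighbouring patterns.

**Theorem.** *Fix a threshold point $c=c_*(g)$ with $g/c>8/7$, and an accuracy $\varepsilon_0>0$. There are constants $\gamma,\delta_0,C>0$ such that the following holds for all $(g,c)$ close enough to this point with $c>c_*(g)$.*

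*Let $0<\delta\le\delta_0$, and let $j_1,\dots,j_P\in\mathbb Z_8$ be any sequence with*

$$
j_{p+1}-j_p\in\{-1,0,1\},\qquad P\le e^{\gamma/\lambda}.
$$

*Then Eq. (1) has a normalized solution with $\|\psi(0)-\varphi\,\mathbf e_3\|_{\mathcal H}\le C\lambda\delta$, and there are times $0=t_0<t_1<\dots<t_P$ with $t_p-t_{p-1}\le C\lambda^{-1}\ln(1/\delta)$, such that*

$$
\sup_x\Big|\mathbf F(x,t)-\lambda\sum_{p=1}^P\mathbf F_{j_p}(x)\,\mathrm{sech}\,\lambda(t-t_p)\Big|\le\varepsilon_0\lambda,\qquad 0\le t\le t_P . \tag{12}
$$

*The bursts are well separated: $\lambda(t_p-t_{p-1})\ge\ln(1/\varepsilon_0)$.*

The proof occupies the next two parts.

*Control of the stable modes.* Exponentially accurate slow manifolds with infinitely many fast modes were constructed by Kristiansen and Wulff [12]. Their stability estimate covers times of order $\lambda^{-2}$, and we need much longer times. We use the iterated averaging of Neishtadt and of Bambusi and Giorgilli [13], with the time average replaced by a smooth frequency filter. Such filters are familiar from gapped quantum systems [14].

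Choose a real Schwartz function $k(t)$ with $\int k=1$ and Fourier transform supported in $[-\omega_0/2,\omega_0/2]$. Let $k_1(t)=\int_{-\infty}^tk-\mathbf 1_{t>0}$, which is integrable. Let $T_t$ be the flow of $H_{\rm f}$. It preserves the norm $|y|^2=|X|^2+|Y|^2+\|\Omega Z\|_0^2$ of $y=(X,Y,Z)$. For a Hamiltonian $R$ put

$$
\bar R=\int k(t)\,R\circ T_t\,dt,\qquad S=\int k_1(t)\,R\circ T_t\,dt .
$$

Integration by parts gives $\{H_{\rm f},S\}=\bar R-R$. If $\Phi_s$ is the flow of $S$, differentiation in $s$ then verifies

$$
\begin{aligned}
(H_{\rm f}+G+R)\circ\Phi_1&=H_{\rm f}+(G+\bar R)+R_+,\\
R_+&=\int_0^1\{G+sR+(1-s)\bar R,\,S\}\circ\Phi_s\,ds .
\end{aligned}
$$

The form $H_{\rm f}$ is bounded on $\mathcal H$, and the derivative of a canonical map extends to the dual space. Hence $\Phi_1$ takes solutions to solutions, although $\Omega$ is unbounded.

Let $\|R\|$ be the supremum of the vector field of $R$ on a complex ball centred at the origin. Then $\|\bar R\|+\|S\|\le C\|R\|$. If $\|R\|\le\Delta/C$, Cauchy's estimate gives, on the ball whose radius is smaller by $\Delta$,

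$$
\|R_+\|\le C(\|G\|+\|R\|)\,\|R\|/\Delta .
$$

Start on a large fixed ball with $G=\lambda h$ and $R=R_0$. One step with $\Delta=1$ gives $\|R\|=O(\lambda^2)$. For a large constant $C_1$, each further step with $\Delta=C_1\lambda$ halves $\|R\|$ and keeps $\|G\|=O(\lambda)$. After $\lfloor1/(C_1\lambda)\rfloor$ such steps we have a canonical map $y=\Phi(\hat y)$ with

$$
K\circ\Phi=H_{\rm f}+G+R,\qquad \|R\|\le\nu:=e^{-\gamma_1/\lambda},\qquad G|_{\hat Z=0}=\lambda h+O(\lambda^2), \tag{13}
$$

for some $\gamma_1>0$. All generators are at least cubic, so $|\Phi(\hat y)-\hat y|\le C\lambda|\hat y|^2$.

Along $T_t$, the function $G$ contains only frequencies of modulus at most $\omega_0/2$. It therefore has no terms linear in $\hat Z$, and none of the types $\hat Z\hat Z$ or $\hat Z^*\hat Z^*$. Thus

$$
G=G_0(\hat X,\hat Y)+\langle\hat Z,B(\hat X,\hat Y)\hat Z\rangle_0+\text{terms of degree}\ge3\text{ in }\hat Z .
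$$

The operator $B$ is Hermitian and bounded on $\mathcal H$. By duality and interpolation it is also bounded in $\|\cdot\|_0$. The bounded function $e^{i\Omega t}Be^{-i\Omega t}$ has frequencies of modulus at most $\omega_0/2$. Bernstein's inequality for band-limited functions then gives $\|[\Omega,B]\|_0\le\frac12\omega_0\|B\|_0$.

Put $I_0=\|\hat Z\|_0$ and $I_2=\|\Omega\hat Z\|_0$. The equation for $\hat Z$ is $i\partial_t\hat Z=(\Omega+B)\hat Z$, up to an error $O(I_2^2+\nu)$ in $\mathcal H$. Since $\Omega+B$ generates a unitary evolution, we obtain, in integrated form,

$$
\dot I_0\le C(I_2^2+\nu),\qquad \dot I_2\le C(I_0+I_2^2+\nu),\qquad|\dot G_0|\le C(I_2^2+\nu). \tag{14}
$$

The linear part of this system is triangular and allows only polynomial growth. This is why no condition on resonances is needed.

We take the initial data $y(0)=\Phi(\delta e^{i\theta},0,0)$, with the angle $\theta$ left free. They satisfy $\|\psi(0)-\varphi\,\mathbf e_3\|_{\mathcal H}\le C\lambda\delta$ and have negative energy, $K\le-\lambda\delta^2/4$. We claim that, as long as

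$$
\int_0^t|X|^{1/10}\,dt\le\nu^{-1/10}, \tag{15}
$$

the solution exists, $X$ and $Y$ are bounded, $Z=O(\lambda)$, and

$$
\begin{aligned}
&|X'-Y|+|Y'-X+\nabla U_\kappa(X)|\le\varepsilon|X|^2,\\
&-\varepsilon\le h(X,Y)\le\varepsilon|X|^3-\delta^2/4 .
\end{aligned} \tag{16}
$$

Here a prime is $d/d\tau$ and $\varepsilon=C(\lambda+\delta^2)$. Condition (15) discounts the time spent very near the stationary state, which is unbounded as $\delta\to0$.

To prove the claim, assume provisionally that $h(\hat X,\hat Y)\le1$ and $I_2^2\le\nu$. Then $X,Y$ are bounded and $Z=O(\lambda)$. Let

$$
D=|X|+|Y|+\sqrt{H_{\rm f}(Z)/\lambda}.
$$

Since $H_{\rm r}$ is analytic in $\mathcal E$ and has weight at least 5, the function $R_0/\lambda$ is $O(\lambda D^3)$, and its gradient in $(X,Y)$ is $O(\lambda D^2)$. Conservation of the negative energy now gives $D\le C|X|$. This proves all of (16) except the lower bound on $h$.

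Call a maximal time interval with $|X|<\nu$ *quiet* if $|X|$ drops below $\nu/2$ in it. By (15), the total time with $|X|\ge\nu/2$ is $O(\nu^{-1/5})$. This bounds the time outside the quiet intervals. It also bounds their number, because $|\dot X|\le C\lambda|X|$.

In a quiet interval, $\|v\|_{\mathcal E}\le C|X|$, while $|y|$ and $\|v\|_{\mathcal H}$ are $O(\nu^{1/2})$. Our nonlinear changes of variables are tangent to the identity, so they move the point by $O(\nu)$. Hence $I_0$ and $G_0$ are $O(\nu)$ there, and

$$
I_2=\beta^{1/2}\lambda^{-3/2}\|\Omega z\|_0+O(\nu).
$$

By Duhamel's formula, (5) and (15), the norm $\|\Omega z\|_0$ changes in such an interval by at most

$$
C\nu^{3/4}\int|X|^{1/2}dt\le C\nu^{3/4+2/5-1/10}=C\nu^{21/20}.
$$

So each quiet interval, however long, changes $I_2$ by $O(\nu)$.

Using (14) for the remaining time, we find successively

$$
I_0=O(\nu^{4/5}),\qquad I_2=O(\nu^{3/5}),\qquad G_0(t)-G_0(0)=O(\nu^{4/5}).
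$$

By (13), $|h|\le\delta^2+C\lambda$ in both sets of coordinates. The provisional assumptions are thus strictly improved, and the claim follows by continuity.

*Chaotic dynamics.* Chains of homoclinic orbits to a Hamiltonian saddle are a classical source of chaos in finite dimensions, where the sign of the energy selects the allowed transitions [15]. We prove the version we need directly from the inequalities (16).

We replace $\kappa$ in (16) by its threshold value. This enlarges $\varepsilon$ by an amount that vanishes at threshold. We call the flow of $h$ the *limit system*. Four small numbers will be chosen, in this order: a radius $r_0$, an angle $\theta_0$, a tolerance $\varepsilon_1$, and $\varepsilon$.

First consider a passage through the disc $|X|\le r_0$. There (16) gives $|Y|\le(1+r_0)|X|$ and $|X|\ge\delta/2$. For $X_\pm=X\pm Y$ it gives

$$
X_\pm'=\pm X_\pm+O(|X|^2),\qquad (X\cdot Y)'=|X|^2+|Y|^2+O(|X|^3)>0 .
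$$

So the scalar product $X\cdot Y$ has at most one zero, the *turning point*. At this point $Y=iqX$, with $q$ real and $|q|\le1+r_0$.

Before the turning point $|X_-|\ge|X|$, and $|X_-|$ decays at a rate between $1/2$ and $3/2$. Since $|(\arg X_-)'|\le C|X_-|$, the argument of $X_-$ changes by $O(r_0)$. After the turning point, $|X_+|$ grows in the same way, and its argument changes by $O(r_0)$. The trajectory therefore leaves the disc within a slow time $C\ln(1/\delta)$. The passage adds at most $C/\lambda$ to the integral in (15), *independently of $\delta$*.

All passages considered below reach $|X|+|Y|\le r_0^2$. From then on $|X_-|=O(r_0^2)$, because $|X_-|'\le-|X_-|+Cr_0^2$. Hence the exit is transversal, with $Y=X+O(r_0^2)$. At the turning point $X_+/X_-=(1+iq)/(1-iq)$, so the exit angle $\Theta=\arg X$ is

$$
\Theta=\arg X_-\big|_{\rm entry}+2\arctan q+O(r_0). \tag{17}
$$

By transversality, $q$ and $\Theta$ depend continuously on the initial angle $\theta$.

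Next consider an excursion outside the disc. The local unstable manifold of the limit system is a graph over the disc. Let $\gamma_\alpha$ be the orbit on it that exits at the angle $\alpha$ at time zero. For $\alpha=j\pi/4$ this is a time translate of $\Gamma_j$. Small displacements $e$ perpendicular to $\Gamma_j$ obey

$$
e''=\left(1-\Lambda_j\,\mathrm{sech}^2\tau\right)e,\qquad
\Lambda_j=\begin{cases}2\kappa,& j\text{ even},\\[2pt] 2(3-\kappa)/(1+\kappa),& j\text{ odd}.\end{cases} \tag{18}
$$

This Pöschl–Teller equation has a nonzero solution decaying at both ends only if $\Lambda_j=m(m+1)$ for a positive integer $m$. By (9), $\Lambda_j$ lies in $(0,2)$ or in $(2,6)$, so no such solution exists.

Define the windows $J_j=[j\pi/4-\theta_0,\;j\pi/4+\theta_0]$. For small $\theta_0$, every $\gamma_\alpha$ with $\alpha\in J_j$ follows $\Gamma_j$ to within $O(r_0)$. It re-enters the disc transversally with $\arg X_-=j\pi/4+O(r_0)$, and then reaches $|X|+|Y|<r_0^2/2$.

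For small $\theta_0$, the two orbits at the ends of $J_j$ leave the disc again. Otherwise $\gamma_\alpha$ would enter the local stable manifold for a sequence $\alpha\to j\pi/4$. The derivative $\partial_\alpha\gamma_\alpha$ at $j\pi/4$ would then be tangent to both invariant manifolds. Its perpendicular component would be a nonzero decaying solution of (18), which is impossible.

These two end orbits have $h=0$, so $q^2=1+O(r_0^2)$ at their turning points. They are mirror images in the line of $\Gamma_j$, so their values of $q$ have opposite signs.

Call a closed interval of initial angles $\theta$ a *$j$-interval of order $p$* if the corresponding exact solutions have these properties:

1. Their $p$th exit from the disc depends continuously on $\theta$.
2. The exit angle maps the interval onto $J_j$, and its ends to the ends of $J_j$.
3. The exit values $(X,Y)$ are within $\varepsilon_1$ of the point of the local unstable manifold with the same $X$.

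We show that *a $j$-interval of order $p$ contains a $j'$-interval of order $p+1$ for each of $j'=j-1,\,j,\,j+1$.*

The statements above about $\gamma_\alpha$ involve only bounded slow times. By (16) and Gronwall's inequality, they carry over to the exact solutions when $\varepsilon_1$ and $\varepsilon$ are small. By (17), the next exit angle $\Theta$ is continuous on the interval, with end values

$$
j\pi/4\pm\pi/2+O(r_0).
$$

Its range covers $J_{j-1}$, $J_j$ and $J_{j+1}$. The intermediate value theorem gives a subinterval with properties 1 and 2 for each $j'$.

On this subinterval, (17) gives $|2\arctan q|\le\pi/3$, so $q^2\le1/3$. At the turning point therefore

$$
-\varepsilon\le h\le-\tfrac13|X|^2+\tfrac14|X|^4\le-\tfrac14|X|^2 ,
$$

and $|X|\le2\sqrt\varepsilon$. The slow time from the turning point to the exit thus tends to infinity as $\varepsilon\to0$.

Measure time from the exit. Any limit of such trajectories as $\varepsilon\to0$ solves the limit system and stays in the disc for all negative times, so it lies on the local unstable manifold. By compactness, property 3 holds once $\varepsilon$ is small, uniformly in $p$ and $\delta$. This completes the induction step.

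Initially $X=\delta e^{i\theta}+O(\lambda\delta^2)$ and $Y=O(\lambda\delta^2)$. The trajectory is either past its turning point or reaches it in a slow time $O(\lambda\delta)$. Its first exit angle is therefore $\theta+O(r_0)$, and property 3 holds by the same compactness argument. So there is a $j_1$-interval of order 1 for every $j_1$.

Each burst adds at most $C/\lambda$ to the integral in (15). The induction can therefore be repeated $\lambda\nu^{-1/10}/C$ times, which exceeds $e^{\gamma/\lambda}$ for $\gamma=\gamma_1/20$ and small $\lambda$.

Choose $\theta$ in the last of the nested intervals belonging to $j_1,\dots,j_P$. During its $p$th excursion, $X$ is within $O(r_0)$ of a translate of $\Gamma_{j_p}$, whose peak defines $t_p$. Between excursions $|X|\le r_0$. The slow time between successive $t_p$ lies between $\ln(1/r_0)$ and $C\ln(1/\delta)$, and the tails of the other bursts sum to $O(r_0)$. Equation (11) now gives (12), provided $r_0$ was chosen small compared with $\varepsilon_0$. This proves the theorem. ∎

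In conclusion, we have derived chaotic spin-domain dynamics, of the kind suggested by the simulations of Ref. [2], from the trapped field equations. Every neighbourhood of the stationary state contains initial data for all $8\cdot3^{P-1}$ admissible histories of $P\le e^{\gamma/\lambda}$ bursts. These include arbitrary patterns of reversal of the vortex winding number, each reversal passing through a pair of domains. For fixed $\delta$, the number of distinguishable histories grows exponentially with time, at a rate of at least $\lambda\ln3/[C\ln(1/\delta)]$, over an exponentially long interval. By continuous dependence, each history is also followed by an open set of initial data, with no symmetry imposed.

The result is restricted to the vicinity of the threshold. It does not cover one-dimensional traps, assign probabilities to the histories, or show that infinite sequences occur.
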